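\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}

\begin{document}

\title{The fragmentation functions of heavy quarks into heavy quarkonia beyond NLO:\\ the singular terms at $z=2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fragmentation function of a heavy quark into $J/\psi$ or $\Upsilon$ is known to next-to-leading order (NLO). We show that the next corrections are singular at $z=2/3$, near the maximum of the function, where the quarkonium can be at rest relative to the heavy quark produced with it. The NNLO correction has a logarithmic singularity there, and the ${\cal O}(\alpha_s v^2)$ correction has a step. We calculate both in closed form, for each helicity and also for $\eta_c$ and $\eta_b$. For an unpolarized vector state they are $\frac{13}{72}I\alpha_s^2\ln|z-\frac23|$ and $-\frac{\pi}{18}\alpha_s\langle v^2\rangle\,{\rm sgn}(z-\frac23)$ times the leading-order value, with $I=1.02232\ldots$. Using soft--Coulomb factorization, we also resum the logarithms that accompany the NNLO singularity and obtain the two highest logarithms at N$^3$LO. The parts of these corrections that are continuous at $z=2/3$ are not calculated.
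\end{abstract}

\maketitle

\section{Introduction}

Heavy quarkonium production involves a heavy-quark mass $m$, at which perturbation theory applies, and the lower scales of a bound state with internal velocity $v$. Nonrelativistic QCD (NRQCD) separates the two~\cite{nrqcd}. When the collision energy is far above $m$, the cross section is in addition a convolution of a partonic cross section with a fragmentation function~\cite{CS},
\begin{equation}
d\sigma_{H}=\sum_i d\hat\sigma_i(\mu_F)\otimes D_{i\to H}(z,\mu_F),\qquad
D_{i\to H}(z,\mu_F)=\sum_n d_{i\to Q\bar Q[n]}(z,\mu_F)\,\langle{\cal O}^H_n\rangle .
\end{equation}
The coefficients $d$ are calculated at $\mu_F\sim m$ and taken to higher scales by DGLAP evolution.

For $c\to J/\psi$ and $b\to\Upsilon$, the leading-order (LO) color-singlet function was found by Braaten, Cheung and Yuan~\cite{BCY}:
\begin{equation}
D^{\rm LO}(z)=\frac{8\alpha_s^2|R(0)|^2}{27\pi m^3}\,\frac{z(1-z)^2(16-32z+72z^2-32z^3+5z^4)}{(2-z)^6},
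\label{LO}
\end{equation}
where $R(0)$ is the radial wave function at the origin. Zheng, Chang and Wu~\cite{ZCW} computed the NLO correction numerically and gave polynomial fits to it. The NLO functions for spin-singlet states followed~\cite{ZWH,FJS}. Relativistic corrections are known at orders $v^2$~\cite{SYC} and $v^4$~\cite{Cui}, both at lowest order in $\alpha_s$. For gluon fragmentation there are now an NNLO result in the $^3S_1^{[8]}$ channel~\cite{gNNLO} and resummations at $z\to1$~\cite{CKL,Chung}. An NNLO calculation has also appeared for $J/\psi$ production with open charm at $B$ factories~\cite{Bfac}, which is outside the fragmentation regime. For the function (\ref{LO}) we know of no result at relative order $\alpha_s^2$ or $\alpha_sv^2$ beyond the terms fixed by scale dependence.

The quarkonium in this process is always accompanied by a heavy quark, which we call the spectator. Nayak, Qiu and Sterman~\cite{NQS1,NQS2} pointed out that a slow spectator can turn an octet pair into a singlet, a process they named color transfer. In the eikonal approximation they found infrared poles at NNLO that grow as the spectator velocity decreases. Their effect vanishes at $v=0$, and they left aside the Coulomb exchanges in which the quarks recoil. Those exchanges are the subject of this paper. They contribute at leading order in $v$, and they make the fragmentation function singular at an interior point.

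Define
\begin{equation}
t=\ln\frac{3z}{2}.
\end{equation}
For the unpolarized $^3S_1$ state our main result is that, through the corrections of relative order $\alpha_s^2$, $\alpha_sv^2$ and $v^4$,
\begin{equation}
\boxed{\;\frac{D(z)}{D^{\rm LO}(2/3)}=\frac{13}{72}\,I\,\alpha_s^2\ln|t|-\frac{\pi}{18}\,\alpha_s\langle v^2\rangle\,{\rm sgn}\,t+\big(\text{terms continuous at }t=0\big).\;}
\label{main}
\end{equation}
The constant $I$ is given in Eq.~(\ref{Iclosed}). Equation (\ref{main}) is the complete singular part of these corrections at $z=2/3$. It is not a complete NNLO calculation, since the continuous terms of order $\alpha_s^2$ and $\alpha_sv^2$ remain unknown.

The paper is organized as follows. Section~\ref{sec:LO} gives the tree amplitude near threshold. Section~\ref{sec:NNLO} derives the NNLO logarithm and Sec.~\ref{sec:v2} the step. Section~\ref{sec:NLL} treats higher orders. Numerical values and the application to a $Z$ factory are in Sec.~\ref{sec:num}, and Sec.~\ref{sec:sum} is a summary.

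\section{The LO fragmentation function near threshold}
\label{sec:LO}

We use the Collins--Soper definition with the conventions of Ref.~\cite{ZCW}. The process is $Q(K)\to Q(p_1)\bar Q(p_2)+Q(p_3)$. Particles 1 and 2 form the quarkonium, and particle 3 is the spectator. With $s=(p_1+p_2+p_3)^2$ and $z=n\cdot(p_1+p_2)/n\cdot K$, this final state contributes
\begin{equation}
D(z)=\frac{|R(0)|^2}{256\pi^3N_c\,K\cdot n}\int_{s_{\min}}^\infty ds\,{\cal A},\qquad
s_{\min}=\frac{4m^2}{z}+\frac{m^2}{1-z}=9m^2+\frac{(3z-2)^2}{z(1-z)}\,m^2 .
\label{PS}
\end{equation}
Here ${\cal A}$ is the squared amplitude, traced with $\slashed n$ and averaged over the azimuth. The integration reaches the threshold $s=9m^2$ only at $z=2/3$.

Let $\bm\beta$ be the spectator velocity in the quarkonium rest frame, with $n\cdot p=p^0+p^z$. Then, up to higher powers of $\beta$,
\begin{equation}
s-9m^2=2m^2\beta^2,\qquad \beta_z=-3t .
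\label{kin}
\end{equation}
Near threshold, Eq.~(\ref{PS}) is therefore an integral over $\beta_\perp^2$ at fixed $\beta_z$.

In light-cone gauge the tree amplitude is
\begin{equation}
\frac{g_s^2}{k^2}\,t^c_{i_1j}t^c_{i_3i_2}\;\bar u(p_1)\left[\frac{\slashed J(\slashed p_1+\slashed k+m)}{s-m^2}-\frac{n\cdot J}{n\cdot k}\right]-(1\leftrightarrow3),
\label{tree}
\end{equation}
where $k=p_2+p_3$, $J^\mu=\bar u(p_3)\gamma^\mu v(p_2)$, and $j$ is the initial color. We need its value at threshold and one derivative. Let particles 1, 2, 3 move along the $z$ axis with velocities $u,-u,0$, and keep terms linear in $u$. In the Dirac representation,
\begin{equation}
\bar u(p_1)=\sqrt{2m}\,\xi_1^\dagger\Big(1,-\frac u2\sigma_z\Big),\quad
J^\mu=2m\Big(-\frac u2 j_z,\ \bm j\Big),\quad
\slashed p_1+\slashed k+m=m\,{\rm diag}(4,-2),
\end{equation}
with $\bm j=\xi_3^\dagger\bm\sigma\eta_2$. Also $k^2=4m^2$, $s=9m^2$ and $n\cdot J/n\cdot k=j_z$. Without its color factor, the first term of Eq.~(\ref{tree}) becomes the row spinor
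\begin{equation}
-\frac{g_s^2\sqrt{2m}}{8m^2}\,\xi_1^\dagger\,(X,\,Y),\qquad
X=(2+u)j_z+u\,\sigma_z\,\bm\sigma\cdot\bm j,\qquad Y=-\bm\sigma\cdot\bm j-u\,j_z\sigma_z .
\end{equation}
The trace with $\slashed n$ depends on it only through $X-Y\sigma_z$. We multiply this combination on the right by $\sigma_z$, which is a change of basis for the initial spinor $\chi$. The spin amplitude is then
\begin{equation}
\sum_i h_i\,(\xi_1^\dagger\sigma_i\chi)(\xi_3^\dagger\sigma_i\eta_2),\qquad h_x=h_y=1-u,\quad h_z=3(1+u).
\label{spin}
\end{equation}
The exchanged term has $1\leftrightarrow3$ and $h=(1,1,3)$. It has no part linear in $u$, because its gluon and its outgoing quark are at rest and its current is even in $u$.

To project on the spin of the pair, replace $\eta_2\xi_1^\dagger$ by $\Sigma/\sqrt2$, where $\Sigma=\sigma_k$ for a triplet with polarization $k$ and $\Sigma=1$ for the singlet. The direct and exchanged terms become $M$ and $M'$ times $\xi_3^\dagger\Sigma\chi/\sqrt2$, where
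\begin{equation}
M\,\Sigma=\sum_ih_i\,\sigma_i\Sigma\sigma_i,\qquad M'\,\Sigma=\sum_ih_i\big|_{u=0}\,\sigma_i\,{\rm tr}(\sigma_i\Sigma).
\end{equation}
Table~\ref{tab:coef} lists $M$, $M'$ and $M_u=\partial M/\partial u$ at $u=0$.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|}
\hline
State & $M$ & $M'$ & $M_u$ & $a_H$ & $b_H$\\
\hline
$^3S_1$, each of $\lambda=\pm1$ & $-3$ & $2$ & $-3$ & $21/2$ & $2$\\
$^3S_1$, $\lambda=0$ & $1$ & $6$ & $5$ & $-79/18$ & $10/9$\\
$^3S_1$, summed & & & & $299/18$ & $46/9$\\
$^1S_0$ & $5$ & $0$ & $1$ & $275/18$ & $10/9$\\
\hline
\end{tabular}
\caption{Threshold spin amplitudes, and the coefficients in Eqs.~(\ref{NNLO}) and (\ref{step}) for $N_c=3$.}
\label{tab:coef}
\end{table}

Denote the color vector of the amplitude by $|S\rangle$, and introduce the color tensors
\begin{equation}
\langle a|=\delta_{i_1i_2}\delta_{i_3j},\qquad \langle b|=\delta_{i_3i_2}\delta_{i_1j}.
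\end{equation}
The physical final state is $\langle a|$. Equation (\ref{tree}) gives
\begin{equation}
\langle a|S\rangle=C_FM,\qquad \langle b|S\rangle=-C_FM' .
\label{source}
\end{equation}
The exchanged term thus drops out at LO. It will contribute at NNLO.

Including the factor $1/m$ from the normalization of the pair, the squared Born amplitude at threshold is $C_F^2g_s^4\,K\cdot n\,M^2/(96m^5)$. The three triplet states give $\sum M^2=19$. As a check, the squared Born amplitude of Ref.~\cite{ZCW}, evaluated at $z=2/3$ and $s=9m^2$, is
\begin{equation}
\frac98\Big(\frac29+\frac1{27}-\frac1{12}\Big)\frac{C_F^2g_s^4K\cdot n}{m^5}=\frac{19}{96}\,\frac{C_F^2g_s^4K\cdot n}{m^5},
\end{equation}
in agreement.

If loop corrections replace $\langle a|S\rangle$ by an amplitude $A(\bm\beta)$, the threshold region contributes
\begin{equation}
D\supset{\cal N}\int d\beta_\perp^2\,\frac{|A(\bm\beta)|^2}{C_F^2},\qquad
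{\cal N}=\frac{C_F^2\alpha_s^2|R(0)|^2}{768\pi N_cm^3}=\frac{\alpha_s^2|R(0)|^2}{1296\pi m^3}.
\label{master}
\end{equation}
In these units Eq.~(\ref{LO}) gives $D^{\rm LO}(2/3)=92\,{\cal N}$.

\section{The NNLO correction to the fragmentation function}
\label{sec:NNLO}

As in Ref.~\cite{ZCW}, the short-distance coefficient is calculated in dimensional regularization, with the relative momentum of the pair set to zero before loop integration. The spectator velocity is kept. We find the behavior at small $\beta$ with the threshold expansion~\cite{BS}.

A term in $|A|^2$ of order $\beta^{-1}$, with or without logarithms, is integrable in Eq.~(\ref{master}) even at $t=0$. It gives a continuous function of $t$. At NNLO we therefore need only the terms of order $\beta^{-2}$.

\subsection{The virtual corrections}

A loop in the potential region ($k^0\sim m\beta^2$, $|\bm k|\sim m\beta$) with Coulomb exchange gives a factor $\alpha_s/\beta$. Hard, soft and ultrasoft loops give at most $\alpha_s$ times logarithms. Spin-dependent and annihilation interactions, and potential gluons attached to the Wilson line, cost at least one more power of $\beta$ than Coulomb exchange. The $\beta^{-2}$ terms thus come from exactly two Coulomb exchanges following the point-like source $|S\rangle$.

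The Coulomb interaction of the three particles is
\begin{equation}
V=\alpha_s\sum_{i<j}\frac{\bm T_i\cdot\bm T_j}{r_{ij}}
=\alpha_s\left[\frac{\bm T_1\cdot\bm T_2}{r_{12}}+\frac12(\bm T_1+\bm T_2)\cdot\bm T_3\,U_++O\,U\right],
\label{V}
\end{equation}
where
\begin{equation}
O=\frac12(\bm T_1-\bm T_2)\cdot\bm T_3,\qquad U=\frac1{r_{13}}-\frac1{r_{23}},\qquad U_+=\frac1{r_{13}}+\frac1{r_{23}} .
\end{equation}
The amplitude is the Born series
\begin{equation}
A=\langle a|\,\langle \bm 0,\bm 0,m\bm\beta|\sum_{n\ge0}\Big(V\frac1{E-H_0+i0}\Big)^n|\bm x_1=\bm x_2=\bm x_3=0\rangle\,|S\rangle ,
\label{Born}
\end{equation}
with $H_0$ the kinetic energy and $E=m\beta^2/2$. The source is antisymmetric and $V$ is symmetric under the exchange of the two quarks, so Fermi statistics is already included.

Write $\bm\beta=\beta\bm e$ with $\bm e$ a real unit vector. Each denominator $H_0-E$ is a positive quadratic form in the loop momenta minus $\beta\,\bm e\cdot\bm k$, where $\bm k$ is the momentum still to be transferred to the spectator. For ${\rm Im}\,\beta>0$ it vanishes only when the quadratic form does. As $\beta$ approaches the positive real axis, it reproduces the $i0$ prescription. We can therefore calculate at $\beta=i\kappa$, $\kappa>0$, and continue back.

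For such $\beta$ we use $(E-H_0)^{-1}=-\int_0^\infty d\tau\,e^{-\tau(H_0-E)}$. The free kernel of the spectator combines with its plane wave and with $e^{\tau E}$ into a normalized Gaussian, proportional to $\exp[-m(\bm x-\kappa\tau\bm e)^2/2\tau]$. Equation (\ref{Born}) then takes the Feynman--Kac form~\cite{Kac}
\begin{equation}
A=\langle a|\;\mathbb E\left[{\rm T}\exp\Big(-\int_0^\infty d\tau\,V\big(\bm x(\tau)\big)\Big)\right]|S\rangle ,
\label{FK}
\end{equation}
understood order by order, with later times to the left. The $\bm x_i(\tau)$ are independent Brownian paths from the origin, with variance $\tau/m$ per component. The path $\bm x_3$ has drift $\kappa\bm e$.

Three facts remove most terms.
\begin{enumerate}
\item The singlet state satisfies $\langle a|(\bm T_1+\bm T_2)=0$, and it is an eigenvector of $\bm T_1\cdot\bm T_2$. Hence $U_+$ contributes only if some $U$ acts at a later time.
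\item The distribution of paths is invariant under $\bm x_1\leftrightarrow\bm x_2$. Under this map $U$ is odd, while $U_+$ and $r_{12}$ are even. Hence the number of factors $U$ must be even.
\item Terms containing only $1/r_{12}$ do not depend on $\kappa$ and are scaleless. They belong to $R(0)$.
\end{enumerate}
The first-order term therefore vanishes, and so does its square. At second order only the term with two factors $U$ remains. By scaling, and since $\kappa^2=-\beta^2$,
\begin{equation}
\int_{\tau_1<\tau_2}d\tau_1d\tau_2\;\mathbb E[U(\tau_2)U(\tau_1)]=\frac I{\kappa^2},\qquad
A=\langle a|\Big[1-I\,\frac{\alpha_s^2}{\beta^2}\,O^2\Big]|S\rangle .
\label{A2}
\end{equation}
The constant $I$ is finite. At small times $U\sim\tau^{-1/2}$. At large times $r_{12}\sim\tau^{1/2}$ and $r_{13}\sim\kappa\tau$, so that $U\sim\tau^{-3/2}$.

Equation (\ref{A2}) does not depend on how the three particles were produced. It applies equally to the threshold region of processes such as $e^+e^-\to J/\psi+c\bar c$. We have not compared it with the calculation of Ref.~\cite{Bfac}.

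For the color factor, the Fierz identity gives
\begin{equation}
\langle a|O=\frac12\langle b|-\frac1{2N_c}\langle a|,\qquad
\langle b|O=\frac14\langle a|+\frac{N_c^2-2}{4N_c}\langle b| .
\label{color1}
\end{equation}
The second relation uses $\langle b|\bm T_1\cdot\bm T_3=\frac12\langle a|-\frac1{2N_c}\langle b|$ and $\langle b|\bm T_2\cdot\bm T_3=-C_F\langle b|$. It follows that
\begin{equation}
\langle a|O^2|S\rangle=C_F\left[\frac{N_c^2+2}{8N_c^2}\,M-\frac{N_c^2-4}{8N_c}\,M'\right].
\label{color2}
\end{equation}
The $M'$ term is color transfer. The gluon creates an octet pair, and two exchanges with the spectator turn it into a singlet.

\subsection{The two-loop integral}

Rescale lengths and times so that $\bm x=\bm x_3-\bm x_1$ and $\bm x'=\bm x_3-\bm x_2$ each have variance $\tau$ per component and drift $\bm e$. Their correlation coefficient is $1/2$. For two such paths with correlation coefficient $\rho$, let
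\begin{equation}
J_\rho=\int_{\tau_1<\tau_2}d\tau_1d\tau_2\;\mathbb E\left[\frac1{|\bm x(\tau_1)|\,|\bm x'(\tau_2)|}\right].
\end{equation}
Then $I=2(J_1-J_{1/2})$. Only differences of the $J_\rho$ converge. The steps below are applied to such a difference, for which all the integrals converge absolutely.

Put $\tau_2=\tau$ and $\tau_1=c^2\tau$, with $0<c<1$. Then
\begin{equation}
\bm x(\tau_1)=c\sqrt\tau\,(\bm g+c\sqrt\tau\,\bm e),\qquad \bm x'(\tau_2)=\sqrt\tau\,(\bm g'+\sqrt\tau\,\bm e),
\end{equation}
where $\bm g$ and $\bm g'$ are unit Gaussian vectors with correlation $\rho c$. For each of the two vectors in parentheses, insert $1/|\bm r|=\sqrt{2/\pi}\int_0^\infty d\omega\,e^{-\omega^2\bm r^2/2}$. Define $\nu_i^2=\omega_i^2/(1+\omega_i^2)$, $\nu=c\nu_1$ and $y=\nu\nu_2$. The Gaussian average is $\Delta^{-3/2}e^{-W/2}$, with
\begin{equation}
\Delta=(1+\omega_1^2)(1+\omega_2^2)(1-\rho^2y^2),\qquad
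W=\tau\,\frac{\nu^2+\nu_2^2-2\rho y^2}{1-\rho^2y^2}.
\end{equation}
We have $d\nu_i=d\omega_i/(1+\omega_i^2)^{3/2}$ and $d\tau_1d\tau_2=2c\tau\,dc\,d\tau$. The $\tau$ integral is elementary. The rest depends on $c$ and $\nu_1$ only through their product $\nu$, so
\begin{equation}
J_\rho=\frac8\pi\int_0^1d\nu\,(-\ln\nu)\int_0^1d\nu_2\,\frac{(1-\rho^2y^2)^{-1/2}}{\nu^2+\nu_2^2-2\rho y^2}.
\end{equation}
Symmetrizing in $\nu\leftrightarrow\nu_2$ replaces $-\ln\nu$ by $-\frac12\ln y$. Change variables to $y$ and $\phi=\ln(\nu/\nu_2)$. The Jacobian is $1/2$, the range is $|\phi|<-\ln y$, and the denominator is $2y(\cosh\phi-\rho y)$. Integration over $\phi$ gives
\begin{equation}
2J_\rho=\frac4\pi\int_0^1\frac{dy}y\,\frac{(-\ln y)\,\theta_\rho(y)}{1-\rho^2y^2},\qquad
\theta_\rho=2\arctan\left[\sqrt{\frac{1+\rho y}{1-\rho y}}\;\frac{1-y}{1+y}\right].
\end{equation}
Equivalently, $\cos\theta_\rho=y(2-\rho-\rho y^2)/[1+(1-2\rho)y^2]$. In particular $\cos\theta_{1/2}=(3y-y^3)/2$, and the triple-angle formula applies. We obtain
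\begin{equation}
\theta_1=\frac\pi2-\arcsin y,\qquad \theta_{1/2}=\frac\pi2-3\arcsin\frac y2,\qquad \theta_0=\frac\pi2-2\arctan y .
\end{equation}

The terms $\pi/2$ contribute $\pi^2/12-\frac12{\rm Li}_2(1/4)$ to $I$. In the $\arcsin y$ term, substitute $y=x/\sqrt{1+x^2}$:
\begin{equation}
\int_0^1\frac{dy}y\,\frac{(-\ln y)\arcsin y}{1-y^2}=\frac12\int_0^\infty\frac{dx}x\,\arctan x\,\ln\Big(1+\frac1{x^2}\Big)=\frac{\pi^3}{24}.
\end{equation}
To verify the last step, replace $\arctan x$ by $\arctan px$. The derivative of the $x$ integral with respect to $p$ is $(\pi/p)\ln(1+p)$, whose integral from 0 to 1 is $\pi^3/12$.

The remaining term is treated with $y=2x/\sqrt{1+x^2}$:
\begin{align}
B&\equiv\int_0^1\frac{dy}y\,\frac{(-\ln y)\arcsin(y/2)}{1-y^2/4}
=\int_0^{1/\sqrt3}\frac{dx}x\,\arctan x\,\Big[\frac12\ln(1+x^2)-\ln 2x\Big]\nonumber\\
&={\rm Im}\,S_{1,2}\Big(\frac{-i}{\sqrt3}\Big)+{\rm Ti}_3\Big(\frac1{\sqrt3}\Big)-\ln\frac2{\sqrt3}\;{\rm Ti}_2\Big(\frac1{\sqrt3}\Big).
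\end{align}
Here $S_{1,2}$ is the Nielsen polylogarithm and ${\rm Ti}_n(x)={\rm Im}\,{\rm Li}_n(ix)$. Expanding the first integrand in $y$ gives a rapidly convergent series,
\begin{equation}
B=\sum_{n\ge0}\frac{2^{-2n-1}}{(2n+1)^2}\sum_{l=0}^n\binom{2l}{l}\frac{4^{-l}}{2l+1}=0.517999\ldots .
\end{equation}
Altogether,
\begin{equation}
I=\frac{12}\pi B-\frac{\pi^2}{12}-\frac12{\rm Li}_2\Big(\frac14\Big)=1.02232\ldots .
\label{Iclosed}
\end{equation}

The two-body problem checks the normalization and the continuation in $\beta$. Using $\int_0^1dy\,(-\ln y)\arctan(y)/y=\pi^3/32$, the same formulas give
\begin{equation}
2(J_1-J_0)=\frac{\pi^2}{12}-\frac{\pi^2}6+\frac{\pi^2}4=\frac{\pi^2}6 .
\end{equation}
For a potential $\alpha/r$, Eq.~(\ref{FK}) then says that the second-order term of $\ln|A|^2$ is $-\pi^2\alpha^2/(6\beta^2)$. This agrees with the Sommerfeld factor $e^{-\pi\alpha/\beta}(\pi\alpha/\beta)/\sinh(\pi\alpha/\beta)$.

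\subsection{The real corrections and renormalization}

The real corrections at NNLO contain at most one loop, so they are enhanced by at most $\beta^{-1}$. After integration over $\beta_\perp$ they are H\"older continuous in $z$. The integration over the radiation convolves them with ordinary functions and plus distributions, which preserves continuity. The same counting shows that the NLO function is H\"older continuous at $z=2/3$.

The coupling, mass and operator counterterms act on the LO and NLO functions, and so they are continuous too. The two-loop pole absorbed into the NRQCD matrix element multiplies $D^{\rm LO}$. The singular term is therefore independent of the renormalization and factorization schemes.

Insert Eqs.~(\ref{A2}) and (\ref{color2}) into Eq.~(\ref{master}), and use $\int d\beta_\perp^2/(\beta_\perp^2+9t^2)=-2\ln|t|+\text{continuous}$. The result is
\begin{equation}
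D^{(\alpha_s^2)}_H(z)={\cal N}\,a_H\,I\,\alpha_s^2\ln|t|+\text{continuous},\qquad
a_H=\frac{(N_c^2+2)M^2-N_c(N_c^2-4)MM'}{2N_c^2}.
\label{NNLO}
\end{equation}
The values of $a_H$ are in Table~\ref{tab:coef}. For the helicity sum, $a_H/92=13/72$, which gives the first term of Eq.~(\ref{main}).

\section{The ${\cal O}(\alpha_sv^2)$ correction}
\label{sec:v2}

We now give the quark and antiquark velocities $\pm\bm u$ in the quarkonium rest frame. We expand to second order and project on the $S$ wave with $u^iu^j\to\delta^{ij}\langle v^2\rangle/3$. Tree amplitudes, including real emission, have no singularity at $\beta=0$. The soft and ultrasoft one-loop integrals are scaleless. Only the potential loop between the spectator and particle 1 or 2 can produce negative powers of $\beta$.

This loop is a sum of integrals
\begin{equation}
\int d^{d-1}k\,\frac{P(\bm k)}{\bm k^2\,(\bm k^2-2\bm p\cdot\bm k-i0)},
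\end{equation}
where $\bm p$ is the relative momentum of the two particles and the polynomial $P$ comes from expanding the source. With a Feynman parameter $x$, the integral is expressed through half-integer powers of $-x^2\bm p^2-i0$, which are imaginary in $d=4$. The $x$ integral converges unless $P(0)\neq0$. A real part thus arises only from the infrared pole multiplying $P(0)$, and it is the usual Sommerfeld term:
\begin{equation}
\delta A=-\frac{\pi\alpha_s}2\,\langle a|\left[\frac{\bm T_1\cdot\bm T_3}{|\bm\beta-\bm u|}+\frac{\bm T_2\cdot\bm T_3}{|\bm\beta+\bm u|}\right]|S(\bm u)\rangle
=-\pi\alpha_s\frac{\bm\beta\cdot\bm u}{\beta^3}\,\langle a|O|S(\bm u)\rangle+{\cal O}(u^3).
\end{equation}
The terms of order $u^2/\beta^3$ cancel by color, in both the real and the imaginary parts. The $S$-wave projection leaves terms of order $\langle v^2\rangle/\beta^2$ with one derivative of the source.

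After the azimuthal average, only derivatives along the $z$ axis survive. Amplitudes with all momenta along that axis are real multiples of the same spin structure. The imaginary part of the loop, which contains the pole found in Ref.~\cite{NQS2}, therefore does not interfere with the Born amplitude.

Equations (\ref{source}) and (\ref{color1}) give $\partial_u\langle a|O|S\rangle=-C_FM_u/(2N_c)$, so
\begin{equation}
\frac{\delta|A|^2}{C_F^2}=\frac{\pi\alpha_s\langle v^2\rangle}{3N_c}\,MM_u\,\frac{\beta_z}{\beta^3}+{\cal O}(\beta^{-1}).
\end{equation}
Since $\int_0^\infty d\beta_\perp^2\,\beta_z/\beta^3=2\,{\rm sgn}\,\beta_z=-2\,{\rm sgn}\,t$, we find
\begin{equation}
D^{(\alpha_sv^2)}_H(z)=-{\cal N}\,b_H\,\pi\alpha_s\langle v^2\rangle\,{\rm sgn}\,t+\text{continuous},\qquad b_H=\frac{2MM_u}{3N_c}.
\label{step}
\end{equation}
For the helicity sum, $b_H/92=1/18$. The tree-level $v^2$ and $v^4$ terms are rational functions of $z$ with no pole in $0\le z\le1$~\cite{Cui}. This completes the derivation of Eq.~(\ref{main}).

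\section{Higher orders}
\label{sec:NLL}

This section concerns leading order in $v$. The resummation below uses the factorization of soft radiation from Coulomb exchange, shown for heavy pairs in Refs.~\cite{BFS1,BFS2}. We extend it to three particles by power counting and do not give an all-order diagrammatic proof. Sections~\ref{sec:NNLO} and \ref{sec:v2} do not depend on it.

\subsection{Three Coulomb exchanges}

A term $\alpha_s^3/\beta^3$ in $|A|^2$ would give a nonintegrable singularity $1/|t|$ at N$^3$LO. We show that there is none.

By the three facts in Sec.~\ref{sec:NNLO}, the third-order terms of Eq.~(\ref{FK}) contain two factors $U$ and one factor $U_+$ or $1/r_{12}$. At large times these scale as $\tau^{-3/2}$, $\tau^{-1}$ and $\tau^{-1/2}$, respectively. There are four ways in which times can become large.
\begin{enumerate}
\item If all three times are large, the tail of the integral falls at least as $\tau^{-1/2}$.
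\item If only the two factors $U$ are at large times, it falls as $\tau^{-1}$.
\item If exactly one $U$ is at a large time, the average is odd in the earlier value of $\bm x_1-\bm x_2$. This costs an extra $\tau^{-1/2}$, and the tail again falls at least as $\tau^{-1/2}$.
\item If only $1/r_{12}$ is at a large time, there is a pure power divergence. This is the Coulomb singularity of the pair, which belongs to $R(0)$.
\end{enumerate}
There is thus no logarithmic divergence, and the third-order amplitude is a real constant times $(\alpha_s/\kappa)^3$. For real $\beta$ it is imaginary and does not interfere with the Born term. The product of the first- and second-order amplitudes vanishes as well.

At the next power of $\beta$, the source carries one derivative and the amplitude is odd in $\bm\beta$. The same counting allows at most one infrared logarithm. Such terms integrate to at most ${\rm sgn}(t)\ln|t|$. All higher powers of $\ln|t|$ at N$^3$LO therefore come from logarithmic corrections to double exchange.

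\subsection{Resummation}

Soft radiation smooths singularities at interior points of a distribution~\cite{CW}. Here the relevant gluons have momenta of order $m|t|$. They are emitted on the time scale $1/(m\beta)$, which is short compared with the Coulomb time $1/(m\beta^2)$. The three heavy particles have the same velocity up to ${\cal O}(\beta)$, so these gluons couple to the total charge $\bm T_1+\bm T_2+\bm T_3$. This charge commutes with $V$ and is in the fundamental representation. The radiation is therefore that of a single quark of mass $3m$, and
\begin{equation}
D^{\rm sing}_H(t)=\int_0^\infty d\epsilon\;d(\epsilon,\mu_F)\,D^C_H(t+\epsilon),\qquad
\frac{dD_H^C}{dt}={\cal N}a_HI\,\frac{\alpha_s^2(3m|t|)}{t}.
\label{fact}
\end{equation}
Here $e^{-\epsilon}$ is the momentum fraction retained by the three particles, and $d$ is the soft limit of the perturbative fragmentation function of a quark of mass $3m$. The coupling in $D^C_H$ is evaluated at the momentum transfer of the Coulomb exchanges, while the coupling in ${\cal N}$ stays at a scale of order $m$.

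At next-to-leading logarithmic (NLL) accuracy, the Laplace transform of $d$ with variable $N$ is $Z\exp G(\ln N+\gamma_E)$~\cite{CC}, where
\begin{align}
G(L)&=-\int_0^LdL'\left[\int_{9m^2e^{-2L'}}^{\mu_F^2}\frac{dq^2}{q^2}\,\Gamma_c\big(\alpha_s(q)\big)-\frac{C_F}\pi\,\alpha_s(3me^{-L'})\right],\\
\Gamma_c(\alpha_s)&=\frac{C_F\alpha_s}\pi\left\{1+\frac{\alpha_s}{2\pi}\Big[C_A\Big(\frac{67}{18}-\frac{\pi^2}6\Big)-\frac59n_f\Big]\right\},\qquad
Z=\exp\left[\frac{3C_F}{4\pi}\int_{9m^2}^{\mu_F^2}\frac{dq^2}{q^2}\,\alpha_s(q)\right].
\end{align}
Set $L=-\ln|t|$ and $\eta=-G'(L)$. At this accuracy $G$ can be linearized about $L$, which gives
\begin{equation}
d(\epsilon)=Z\,e^{G(L)-\gamma_E\eta}\,|t|^{-\eta}\,\frac{\epsilon^{\eta-1}}{\Gamma(\eta)}.
\end{equation}
For $0<\eta<1$, the principal value of $\int_0^\infty d\epsilon\,\epsilon^{\eta-1}/(t+\epsilon)$ is $\pi t^{\eta-1}/\sin\pi\eta$ if $t>0$ and $-\pi|t|^{\eta-1}\cot\pi\eta$ if $t<0$. The case $\eta\le0$ follows by continuation. Hence
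\begin{equation}
\frac{dD_H^{\rm sing}}{dt}={\cal N}a_HI\,\frac{\alpha_s^2(3m|t|)}t\;Z\,e^{G(L)-\gamma_E\eta}\,\Gamma(1-\eta)\times
\begin{cases}1,&t>0,\\ \cos\pi\eta,&t<0.\end{cases}
\label{NLL}
\end{equation}
Expanding to first order and integrating, we obtain the NNLO logarithm together with the two highest logarithms at N$^3$LO:
\begin{equation}
D_H^{\rm sing}=-{\cal N}a_HI\alpha_s^2\left\{L+\frac{\alpha_s}{2\pi}\left[-\frac23C_FL^3+\Big(\beta_0+C_F-C_F\ln\frac{\mu_F^2}{9m^2}\Big)L^2+{\cal O}(L)\right]\right\}.
\label{N3LO}
\end{equation}
Here $\beta_0=11-2n_f/3$ counts the flavors that are light at the scale $m|t|$.

The $\mu_F$ dependence can be checked against the DGLAP equation. The convolution of $2C_F/(1-y)_+$ with $\ln|t|$ is $C_FL^2+{\cal O}(L)$, as Eq.~(\ref{N3LO}) requires.

\section{Numerical results}
\label{sec:num}

All numbers below follow by substitution in the formulas above. We take the inputs of Ref.~\cite{ZCW}:
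\begin{equation}
\begin{aligned}
m_c&=1.5~{\rm GeV},& |R_{J/\psi}(0)|^2&=0.810~{\rm GeV}^3,& \alpha_s(2m_c)&=0.259,\\
m_b&=4.9~{\rm GeV},& |R_\Upsilon(0)|^2&=6.477~{\rm GeV}^3,& \alpha_s(2m_b)&=0.180.
\end{aligned}
\end{equation}
For illustration we use $\langle v^2\rangle=0.212$ for $J/\psi$ and $0.057$ for $\Upsilon$, the estimates of Ref.~\cite{Cui}.

\subsection{The fragmentation functions}

Table~\ref{tab:num} compares the new terms with the NLO correction, which we evaluate from the fits of Ref.~\cite{ZCW}. The coefficient of the NNLO logarithm is about a third of the NLO correction at the same point. The logarithm produces a dip in the transverse and unpolarized functions. It produces a peak in the longitudinal function, where color transfer dominates.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $D^{\rm LO}(2/3)$ & NLO correction & Coefficient of $\ln|t|$ & Drop across $z=2/3$\\
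\hline
$c\to J/\psi$ & $3.64\times10^{-4}$ & $4.1\%$ & $1.24\%$ & $1.9\%$\\
$b\to\Upsilon$ & $4.03\times10^{-5}$ & $1.6\%$ & $0.60\%$ & $0.36\%$\\
\hline
\end{tabular}
\caption{The unpolarized functions at $z=2/3$ for $\mu_R=2m$ and $\mu_F=3m$. Percentages are relative to $D^{\rm LO}(2/3)$.}
\label{tab:num}
\end{table}

Equations (\ref{NNLO}) and (\ref{step}) hold for the NRQCD coefficients arbitrarily close to $z=2/3$. They describe the physical function only for $v\ll3|t|\ll1$. Closer to threshold, the plane waves in Eq.~(\ref{Born}) must be replaced by the full three-body scattering state. We expect this to cut off the logarithm and smooth the step at $3|t|\sim v$, but we have not solved that problem. For charmonium $v$ is not small, so the numbers indicate only the size of the effect.

Both singularities are integrable. The corrections of order $\alpha_s^2$ and $\alpha_sv^2$ to the fragmentation probability thus receive finite contributions from this region. Their values also depend on the continuous terms.

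\subsection{The $J/\psi$ and $\Upsilon$ production at a $Z$ factory}

At leading power in $m^2/m_Z^2$, the lowest-order coefficient function for $e^+e^-\to Q+X$ is proportional to $\delta(1-y)$. Through the orders considered in Eq.~(\ref{main}), its corrections are convolved only with H\"older continuous functions. The singular part of the fixed-order energy spectrum is therefore
\begin{equation}
\frac{d\sigma}{dz}\bigg|_{\rm sing}=2\sigma^{\rm LO}_{e^+e^-\to Q\bar Q}\;{\cal N}\left[a_HI\alpha_s^2\ln|t|-b_H\pi\alpha_s\langle v^2\rangle\,{\rm sgn}\,t\right].
\end{equation}
With the LO normalization of Ref.~\cite{ZCW}, $d\sigma/dz$ at $z=2/3$ is $5.0$~pb for $J/\psi$ and $0.71$~pb for $\Upsilon$. The corresponding coefficients of $\ln|t|$ are $62$~fb and $4.2$~fb.

Evolution to $\mu_F\gg m$ makes $\eta$ positive. Equation (\ref{NLL}) then turns the logarithm in the fragmentation function into a cusp of local form $|t|^\eta$. The coefficients on its two sides are in the ratio $\cos\pi\eta$.

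\section{Summary}
\label{sec:sum}

We have determined the singular behavior at $z=2/3$ of the fragmentation functions of a heavy quark into $S$-wave quarkonia, one order beyond the known results. Single Coulomb exchange with the spectator cancels at leading order in $v$, and the NLO function is continuous. Double exchange does not cancel. It gives the NNLO logarithm of Eq.~(\ref{NNLO}), which is free of infrared poles and independent of the scheme. At relative order $\alpha_sv^2$, single exchange gives the step of Eq.~(\ref{step}). With soft--Coulomb factorization we also obtained the NLL formula (\ref{NLL}) and the two highest N$^3$LO logarithms.

These terms are at the percent level for $J/\psi$. A polynomial fit of the kind used at NLO cannot represent them, so a future complete NNLO result will have to treat them separately, and it can be checked against them. The continuous NNLO remainder and the three-body region $3|t|\lesssim v$ remain to be calculated.

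\end{document}
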